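\documentclass[11pt,reqno]{amsart}
\usepackage[top=3.5cm,bottom=4cm,left=3.1cm,right=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}

\title[The strong Eshelby conjecture]{The strong Eshelby conjecture for nearly biaxial eigenstrains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study inclusions that are uniformly strained by a single eigenstrain in a three-dimensional isotropic elastic solid. The strong Eshelby conjecture asserts that they are ellipsoids. In its open cases the principal eigenstrains are $\alpha,\alpha,\beta$. We prove the conjecture whenever $|\beta/\alpha|$ is below an absolute constant, for every Poisson ratio and with no assumption on the shape, the regularity or the rotation of the inclusion. For $\alpha\beta<0$ it was previously known only under additional hypotheses, such as the absence of rotation. The proof combines the positivity of a volume potential with a Harnack inequality for the chords of an arbitrary measurable set. We also show that the moment inequality which settles the non-rotating case is false for rotating sets. The conjecture remains open for a bounded interval of ratios $\alpha/\beta$.
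\end{abstract}

\maketitle

\section{Introduction}

Elastic inclusions with uniform interior fields have been studied for a long time, because of their role in micromechanics, in the theory of composites and in the bounds for elastic moment tensors \cite{Es57,KM,ACK}. J.~D.~Eshelby found that a uniform eigenstrain in an ellipsoid produces a uniform strain inside it \cite{Es57}, and he conjectured that no other shape has this property \cite{Es61}. The weak form of the conjecture assumes uniformity for all eigenstrains. It was proved by Kang and Milton \cite{KM} and by Liu \cite{Liu}. The strong form assumes uniformity for a single nonzero eigenstrain. It holds in the plane \cite{Sen,KM}. In three dimensions, Ammari et al.\ \cite{ACK} proved it when the principal values are all equal or all distinct, by a reduction to the converse of Newton's theorem due to Dive \cite{Dive} and Nikliborc \cite{Nik}.

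There has been recent progress on the remaining case, in which the principal values are $\alpha,\alpha,\beta$. Let $\nu$ be the Poisson ratio. Song proved the conjecture when $\beta=0$ or $\alpha/\beta\geq(1-2\nu)/3$; see \cite[Theorem 1.1(a)]{Mor}. Mortazavi \cite{Mor} proved it for $\alpha/\beta\leq-\nu$ under the additional hypothesis that the inclusion does not rotate. Such an inclusion has a plane of symmetry, and this makes it possible to use an inequality for equilibrium measures in $\RR^5$. We refer to \cite{Mor} for the local and conditional results of Yuan, Huang and Wang, of Zhang and Cui, of Qian and of Ma. As is pointed out there, for general inclusions the conjecture has been open on the whole half-line $\alpha/\beta<(1-2\nu)/3$. Rotation cannot be ruled out in advance, since an ellipsoid rotates whenever it is inclined to the axis of the eigenstrain.

In this paper, we prove the conjecture for all inclusions when
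\[
\alpha/\beta<1-K(1+\nu),
\]
where $K$ is an absolute constant (Theorem \ref{th:main}). This settles the case of nearly biaxial eigenstrains, and it reduces the open half-line to a bounded interval whose length tends to zero as $\nu\to-1$. It falls short of the full conjecture: we do not compute $K$, and the value that the proof would give is large. We start, as in \cite{Mor}, from a nonnegative function on the unit sphere which measures the deviation of the chords of the inclusion from those of an ellipsoid. For a nearly biaxial eigenstrain this function has to concentrate near the axis. We exclude the concentration with two tools. One is a second variation inequality for the elastic volume potential. The other is a Harnack inequality (Theorem \ref{th:harnack}), whose constant does not deteriorate for very thin inclusions. Finally, we show that the key inequality of \cite{Mor} does not extend to rotating sets (Theorem \ref{th:example}).

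We now formulate the problem. Let the Lam\'e constants satisfy $\mu>0$ and $3\lambda+2\mu>0$, so that
\[
\nu=\frac{\lambda}{2(\lambda+\mu)}\in\Big(-1,\frac12\Big),
\]
and put $\mathbb{C}\varepsilon=\lambda(\tr\varepsilon)\mathbf{I}+2\mu\varepsilon$. The inclusion $\Omega\subset\RR^3$ is a nonempty bounded connected open set with characteristic function $\chi$, and the eigenstrain is
\begin{equation}\label{eq:eig}
\varepsilon^*=\alpha(\be_1\otimes\be_1+\be_2\otimes\be_2)+\beta\,\be_3\otimes\be_3,\qquad \alpha\neq\beta .
\end{equation}
The displacement $\bu\in H^1_{loc}(\RR^3)^3$ is the solution of
\begin{equation}\label{eq:lame}
\nabla\cdot\mathbb{C}\big(e(\bu)-\chi\varepsilon^*\big)=0\quad\mbox{in }\RR^3,\qquad \bu(x)\to0\quad\mbox{as }|x|\to\infty,
\end{equation}
where $e(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$. We call $\Omega$ uniformly strained if $e(\bu)$ is constant in $\Omega$, and non-rotating if moreover $\nabla\times\bu=0$ in $\Omega$. Following \cite{Mor}, we use the parameter
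\begin{equation}\label{eq:c}
c=\frac{2(\alpha+\nu\beta)}{\beta-\alpha}=-2+\frac{2(1+\nu)\beta}{\beta-\alpha}.
\end{equation}
Song's theorem covers $c\leq-2$ and $c\geq1$, and Mortazavi's covers non-rotating inclusions with $-2<c\leq0$.

Section 2 reduces \eqref{eq:lame} to two conditions on volume potentials and derives the moment relations that follow from them. Section 3 contains the Harnack inequality, the proof of the main theorem and the construction of the rotating sets.

\section{Integral reformulation and moment analysis}

\subsection{Volume potentials}

For a bounded measurable set $\Omega$ we define
\begin{equation}\label{eq:pot}
\phi(x)=\int_\Omega\frac{dy}{|x-y|},\qquad V(x)=\int_\Omega g(x-y)\,dy,\qquad g(z)=\frac{1-c}{|z|}-\frac{z_3^2}{|z|^3}.
\end{equation}
Since $g=\p_3^2|z|-c|z|^{-1}$, its Fourier transform is
\begin{equation}\label{eq:ghat}
\widehat g(\xi)=\frac{8\pi\xi_3^2}{|\xi|^4}-\frac{4\pi c}{|\xi|^2}.
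\end{equation}
Hence $\phi$ and $V$ belong to $H^2_{loc}(\RR^3)$, and
\begin{equation}\label{eq:lapV}
\Delta V=2\p_3^2\phi+4\pi c\chi .
\end{equation}
We also record that
\begin{equation}\label{eq:gradg}
\nabla g(\theta)=-(1-c-3\theta_3^2)\,\theta-2\theta_3\be_3,\qquad \theta\in\Sph .
\end{equation}
The following reduction is contained in \cite[Lemma 2.1]{Mor}. We include its short proof.

\begin{lem}\label{le:red}
If $\Omega$ is uniformly strained, then
\begin{align}
&\p_3\phi\ \mbox{ coincides a.e.\ in $\Omega$ with an affine function},\label{eq:E1}\\
&V\ \mbox{ coincides a.e.\ in $\Omega$ with a polynomial of degree at most two}.\label{eq:E2}
\end{align}
\end{lem}

\begin{proof}
The solution of \eqref{eq:lame} is the convolution of $-\nabla\cdot(\chi\mathbb{C}\varepsilon^*)$ with the Kelvin matrix
\[
\frac{\mathbf{I}}{4\pi\mu|z|}-\frac{\nabla^2|z|}{16\pi\mu(1-\nu)} .
\]
Since $\mathbb{C}\varepsilon^*=2\mu(\beta-\alpha)\big(\frac{c}{2(1-2\nu)}\mathbf{I}+\be_3\otimes\be_3\big)$, this gives
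\[
\bu=\frac{\beta-\alpha}{8\pi(1-\nu)}\,\widetilde\bu,\qquad \widetilde\bu=\nabla V-4(1-\nu)\,\p_3\phi\,\be_3 .
\]
A displacement with constant strain is affine on a connected open set. By \eqref{eq:lapV}, in $\Omega$ we have
\[
\nabla\times\widetilde\bu=4(1-\nu)(-\p_2\p_3\phi,\ \p_1\p_3\phi,\ 0),\qquad
\nabla\cdot\widetilde\bu=4\pi c-2(1-2\nu)\p_3^2\phi .
\]
So $\nabla\p_3\phi$ is constant in $\Omega$, which is \eqref{eq:E1}. Then $\nabla V$ is affine in $\Omega$, which is \eqref{eq:E2}.
\end{proof}

From now on, $\Omega$ may be any bounded Borel set of positive measure. If two functions in $H^2_{loc}$ agree a.e.\ in $\Omega$, then so do their derivatives up to order two (cf.\ \cite[Lemma 7.7]{GT}). Thus \eqref{eq:E1} and \eqref{eq:E2} can still be differentiated.

\subsection{The chord defect}

We place the centroid of $\Omega$ at the origin and set
\[
M=\int_\Omega x\otimes x\,dx,\qquad B=M^{-1},\qquad q(x)=x\cdot Bx .
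\]
Let
\[
b(x,y)=\chi(x)\big(1-\chi(y)\big)\mathbf{1}_{\{q(y)<q(x)\}} .
\]
This function detects the pairs of points that prevent $\Omega$ from being a sublevel set of $q$. The chord defect of $\Omega$ is the even, nonnegative function
\begin{equation}\label{eq:d}
d(\theta)=q(\theta)\int_{\RR^3}\int_\RR|r|\,b(x,x+r\theta)\,dr\,dx,\qquad\theta\in\Sph .
\end{equation}
In polar coordinates one finds
\begin{equation}\label{eq:total}
\int_{\Sph}d\,d\theta=2\iint\frac{q(x-y)}{|x-y|^3}\,b(x,y)\,dx\,dy .
\end{equation}
A chord defect of this kind and the identity of Proposition \ref{pr:trace} below are used in \cite{Mor}, where they give a short proof of Song's theorem.

\begin{lem}\label{le:chord}
Let $k$ be even, homogeneous of degree $-1$ and continuous away from the origin. Then
\begin{equation}\label{eq:chord}
\int_\Omega\int_\Omega k(x-y)\,dx\,dy=\int_{\Sph}\frac{k(\theta)}{q(\theta)}\big(2-d(\theta)\big)\,d\theta .
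\end{equation}
Moreover, $d=0$ a.e.\ if and only if $\Omega$ is an ellipsoid up to a null set.
\end{lem}

\begin{proof}
The left side of \eqref{eq:chord} equals $\frac12\int_{\Sph}kh\,d\theta$, where
\[
h(\theta)=\int_\Omega\int_\RR|r|\,\chi(x+r\theta)\,dr\,dx
=2\int_\Omega\int_\RR|r|\,\chi(x+r\theta)\mathbf{1}_{\{q(x+r\theta)<q(x)\}}\,dr\,dx .
\]
The second equality follows by exchanging $x$ and $x+r\theta$. The inequality $q(x+r\theta)<q(x)$ says that $r$ lies between $0$ and $-2\theta\cdot Bx/q(\theta)$. Writing $\chi=1-(1-\chi)$ and using $BMB=B$, we obtain
\[
\frac{h(\theta)}2=\int_\Omega\frac{2(\theta\cdot Bx)^2}{q(\theta)^2}\,dx-\frac{d(\theta)}{q(\theta)}=\frac{2-d(\theta)}{q(\theta)} ,
\]
and \eqref{eq:chord} follows.

If $d=0$ a.e., then $b=0$ a.e.\ by \eqref{eq:total}. Hence almost every $y$ with $q(y)<\operatorname{ess\,sup}_\Omega q$ belongs to $\Omega$, and $\Omega$ is a sublevel set of $q$ up to a null set. Conversely, an ellipsoid is a sublevel set of its own form $q$.
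\end{proof}

\begin{prop}\label{pr:trace}
If $\Omega$ satisfies \eqref{eq:E1} and \eqref{eq:E2}, then
\begin{equation}\label{eq:trace}
\int_{\Sph}(1-\theta_3^2)\,d(\theta)\,d\theta=\frac{c+2}{3}\int_{\Sph}d(\theta)\,d\theta .
\end{equation}
\end{prop}

\begin{proof}
For every affine function $\ell$ one has $\int_\Omega(Bx)_j\,\ell\,dx=\p_j\ell$. Therefore \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:lapV} yield
\[
4\pi c=\int_\Omega\big(Bx\cdot\nabla V-2(Bx)_3\,\p_3\phi\big)\,dx .
\]
The kernels of $\nabla V$ and $\p_3\phi$ are odd. After symmetrization the right side becomes $\frac12\int_\Omega\int_\Omega k(x-y)\,dx\,dy$, with
\[
k(z)=Bz\cdot\nabla g(z)+\frac{2(Bz)_3z_3}{|z|^3}.
\]
By \eqref{eq:gradg}, $k(\theta)=-(1-c-3\theta_3^2)q(\theta)$ on $\Sph$. So Lemma \ref{le:chord} gives
\[
4\pi c=-\frac12\int_{\Sph}(1-c-3\theta_3^2)(2-d)\,d\theta=4\pi c+\frac12\int_{\Sph}(1-c-3\theta_3^2)\,d\,d\theta,
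\]
which is \eqref{eq:trace}.
\end{proof}

\subsection{Second variation of the energy}

In this subsection we assume that $c\leq0$. By \eqref{eq:ghat}, the kernel $g$ is then positive definite. The positivity of such kernels was used in \cite{CMM} to identify the minimizers of anisotropic Coulomb energies. Here $\Omega$ is not known to be a minimizer, and we only compare it with nearby linear images of itself.

We call a linear vector field $X=Ax\cdot\nabla$ admissible if $Xq=0$. Equivalently, $AM$ is skew-symmetric. The flow $e^{tA}$ then preserves both $q$ and the volume.

\begin{prop}\label{pr:var}
Suppose that $c\leq0$ and that $\Omega$ satisfies \eqref{eq:E2}. For every admissible $X$,
\begin{equation}\label{eq:var}
\int_{\Sph}\frac{Xg}{q}\,d\,d\theta=0\qquad\mbox{and}\qquad\int_{\Sph}\frac{X^2g}{q}\,d\,d\theta\leq0 .
\end{equation}
In particular,
\begin{equation}\label{eq:casimir}
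\int_{\Sph}\tr\big(M\nabla^2g(\theta)\big)\,d(\theta)\,d\theta\leq0 .
\end{equation}
\end{prop}

\begin{proof}
Put
\[
\mathcal{E}(t)=\int_\Omega\int_\Omega g\big(e^{tA}(x-y)\big)\,dx\,dy,\qquad
\mathcal{F}(t)=\int_\Omega V(e^{tA}x)\,dx ,
\]
and let $f_t$ be the difference of the characteristic functions of $e^{tA}\Omega$ and $\Omega$. Since $\widehat g\geq0$,
\begin{equation}\label{eq:pos}
\mathcal{E}(t)-2\mathcal{F}(t)+\mathcal{E}(0)=\iint g(x-y)f_t(x)f_t(y)\,dx\,dy\geq0,
\end{equation}
with equality at $t=0$. The function $\mathcal{E}$ is smooth, because every $X^jg$ is homogeneous of degree $-1$. The function $\mathcal{F}$ is of class $C^2$, because $V\in H^2_{loc}$.

If $p$ is a polynomial of degree at most two, then so is $Xp$, and
\[
\int_\Omega Xp\,dx=\tr\big((\nabla^2p)AM\big)=0 .
\]
By \eqref{eq:E2} it follows that $\mathcal{F}'(0)=\int_\Omega XV\,dx=0$ and $\mathcal{F}''(0)=\int_\Omega X^2V\,dx=0$. So \eqref{eq:pos} implies $\mathcal{E}'(0)=0$ and $\mathcal{E}''(0)\geq0$. By Lemma \ref{le:chord},
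\[
\mathcal{E}^{(j)}(0)=\int_{\Sph}\frac{X^jg}{q}(2-d)\,d\theta,\qquad j=1,2 .
\]
Moreover, for $j=1,2$,
\[
\int_{\Sph}\frac{X^jg}{q}\,d\theta=2\int_{\{q<1\}}X^jg\,dz=2\frac{d^j}{dt^j}\Big|_{t=0}\int_{\{q<1\}}g(e^{tA}z)\,dz=0 .
\]
This proves \eqref{eq:var}.

In the variable $\widetilde z=B^{1/2}z$, the three standard generators of rotations are admissible, and the sum of their squares is the spherical Laplacian. On functions that are homogeneous of degree $-1$, this operator equals $|\widetilde z|^2\Delta_{\widetilde z}=q\tr(M\nabla^2)$. Adding the three inequalities gives \eqref{eq:casimir}.
\end{proof}

\section{Mathematical analysis of uniformly strained inclusions}

\subsection{A Harnack inequality for the chord defect}

By \eqref{eq:trace}, the chord defect concentrates near $\pm\be_3$ when $c$ is close to $-2$. Proposition \ref{pr:var} will not suffice to exclude this for thin, nearly horizontal inclusions. We therefore need an estimate which is valid for arbitrary sets. Its proof adapts the path method for comparing Dirichlet forms \cite{DS}. In this subsection, $C$ denotes positive absolute constants. We begin with a model case.

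\begin{lem}\label{le:chain}
Write the points of $\RR^3$ as $(w,s)\in\RR^2\times\RR$. Let $Q(w,s)=Q_0(w)+s^2$, where $Q_0$ is a quadratic form with $0\leq Q_0(w)\leq|w|^2$. For a Borel set $U\subset\RR^3$, let $b(x,y)=1$ if $x\in U$, $y\notin U$ and $Q(y)<Q(x)$, and let $b(x,y)=0$ otherwise. Then
\begin{equation}\label{eq:chain}
\iiint|s-t|\,b\big((w,s),(w,t)\big)\,dw\,ds\,dt\leq C\iint\frac{(a_3-a_3')^2}{|a-a'|^3}\,b(a,a')\,da\,da' .
\end{equation}
\end{lem}

\begin{proof}
Only triples with $|t|<|s|$ contribute to the left side. Fix such a triple and put
\[
x=(w,s),\qquad y=(w,t),\qquad \Gamma=s^2-t^2=Q(x)-Q(y),\qquad L=|s|+|\nabla Q_0(w)| .
\]
We join $x$ to $y$ by chains along which $Q$ decreases, and then estimate how often a given link is used.

\emph{Step 1. The intermediate points.} Let
\[
N=\Big\{v\in\RR^2:\ \frac L{40}\leq|v|\leq\frac L{20},\quad v\cdot\nabla Q_0(w)\leq-\frac12|v|\,|\nabla Q_0(w)|\Big\},
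\]
so that $|N|\geq L^2/C$. Consider the intervals
\[
I_1=Q(y)+\Big(\frac{3\Gamma}5,\frac{4\Gamma}5\Big),\qquad I_2=Q(y)+\Big(\frac{\Gamma}5,\frac{2\Gamma}5\Big).
\]
For $\tau\in I_1\cup I_2$ we have $s^2/5\leq\tau-Q_0(w)\leq s^2$. Hence, for $v\in N$,
\[
\tau-Q_0(w+v)\geq\frac{s^2}5+\frac{L(L-|s|)}{80}-\frac{L^2}{400}\geq\frac{L^2}{400},
\qquad
\tau-Q_0(w+v)\leq s^2+\frac{L(L-|s|)}{20}\leq L^2 .
\]
So the equation $Q(w+v,h)=\tau$ has one positive and one negative root $h$, and both satisfy $L/20\leq|h|\leq L$. Define
\begin{align*}
Z_1&=\{(w+v,h):\ v\in N,\ Q(w+v,h)\in I_1,\ hs<0\},\\
Z_2&=\{(w+v,h):\ v\in N,\ Q(w+v,h)\in I_2,\ hs>0\}.
\end{align*}
For each $v\in N$, the corresponding values of $h$ fill an interval of length at least $\Gamma/(10L)$. Therefore
\begin{equation}\label{eq:Z}
|Z_1|,\ |Z_2|\geq L\Gamma/C .
\end{equation}

\emph{Step 2. The chains.} Given $z_1\in Z_1$ and $z_2\in Z_2$, we use the chain $(x,z_1,y)$ if $st\geq0$, and the chain $(x,z_1,z_2,y)$ if $st<0$. For each link $(a,a')$ of the chain one has $a_3a_3'\leq0$, and at least one of $a,a'$ lies in $Z_1\cup Z_2$. Thus
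\begin{equation}\label{eq:link}
\frac L{20}\leq|a_3-a_3'|\leq|a-a'|\leq3L,\qquad \frac\Gamma5\leq Q(a)-Q(a')\leq\Gamma .
\end{equation}
If $x\in U$ and $y\notin U$, then some link leads from $U$ to its complement. Hence $b(x,y)$ is at most the sum of $b(a,a')$ over the links. We average this inequality over $Z_1\times Z_2$, multiply it by $|s-t|\leq2|s|$, and integrate in $(w,s,t)$. By Tonelli's theorem, the left side of \eqref{eq:chain} is at most
\[
\iint\big(\Lambda_{\rm first}+\Lambda_{\rm mid}+\Lambda_{\rm last}\big)(a,a')\,b(a,a')\,da\,da' ,
\]
where the three weights come from the links $(x,z_1)$, $(z_1,z_2)$ and $(z_j,y)$, respectively.

\emph{Step 3. The weights.} Fix $(a,a')$, and put $\rho=|a-a'|$ and $\gamma=Q(a)-Q(a')>0$. By \eqref{eq:link} and \eqref{eq:Z}, a triple $(w,s,t)$ can use this link only if
\begin{equation}\label{eq:scales}
\rho/3\leq L\leq20\rho,\qquad\gamma\leq\Gamma\leq5\gamma,\qquad|Z_1|,\ |Z_2|\geq\rho\gamma/C .
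\end{equation}
We shall use the elementary bounds
\begin{equation}\label{eq:elem}
\int_{\{t:\,0<s^2-t^2\leq5\gamma\}}|s|\,dt\leq10\gamma,\qquad
\int_{\{s:\,0<s^2-t^2\leq5\gamma\}}|s|\,ds=5\gamma .
\end{equation}
For a first link, $(w,s)=a$ is fixed, and the weight is an integral of $2|s|/|Z_1|$ in $t$. For a last link, $(w,t)=a'$ is fixed, and the weight is an integral of $2|s|/|Z_j|$ in $s$. So $\Lambda_{\rm first}+\Lambda_{\rm last}\leq C/\rho$.

For a middle link, the weight is an integral of $2|s|/(|Z_1||Z_2|)$ in $(w,s,t)$. The point $x=(w,s)$ is confined to the set
\[
Y=\Big\{x:\ |x-a|\leq60\rho,\quad|Q(x)-Q(a)|\leq5\gamma,\quad\max_i|\p_iQ(x)|\geq\rho/9\Big\}.
\]
On a line parallel to the $i$-th axis, the set where $|\p_iQ|\geq\rho/9$ consists of at most two intervals, and $Q$ is monotone on each of them. The part of this set where $|Q-Q(a)|\leq5\gamma$ therefore has length at most $180\gamma/\rho$. Hence $|Y|\leq C\rho\gamma$. Integrating first in $t$ and using \eqref{eq:scales} and \eqref{eq:elem}, we get
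\[
\Lambda_{\rm mid}\leq\frac{C\gamma|Y|}{(\rho\gamma)^2}\leq\frac C\rho .
\]

Finally, \eqref{eq:link} shows that $|a_3-a_3'|\geq\rho/60$ wherever one of the weights is nonzero. There $1/\rho\leq C(a_3-a_3')^2/\rho^3$, and \eqref{eq:chain} follows.
\end{proof}

\begin{thm}\label{th:harnack}
There is an absolute constant $C$ such that, for every bounded Borel set $\Omega$ of positive measure and every $\theta\in\Sph$,
\begin{equation}\label{eq:harnack}
q(\theta)\,d(\theta)\leq C\,\|B\|\int_{\Sph}d(\omega)\,d\omega .
\end{equation}
\end{thm}

\begin{proof}
We prove this for the function \eqref{eq:d} formed with an arbitrary positive definite matrix $B$. Both sides of \eqref{eq:harnack} are homogeneous of degree two in $B$, so we may assume that $\|B\|=1$. Put $m=q(\theta)\leq1$, identify $\theta^\perp$ with $\RR^2$, and define
\[
T(w,s)=\sqrt m\Big(w-\frac{\theta\cdot Bw}{m}\,\theta\Big)+s\theta .
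\]
Then $|\det T|=m$. Since $|\theta\cdot Bw|\leq\sqrt m\,|w|$, we also have $\|T\|\leq3$. Furthermore,
\[
q\big(T(w,s)\big)=m\big(Q_0(w)+s^2\big),\qquad Q_0(w)=q(w)-\frac{(\theta\cdot Bw)^2}{m}\in\big[0,|w|^2\big].
\]
We apply Lemma \ref{le:chain} to $U=T^{-1}\Omega$. By \eqref{eq:d}, the left side of \eqref{eq:chain} equals $d(\theta)/m^2$. By \eqref{eq:total}, the integral on its right side is at most $\frac{27}{2}m^{-3}\int_{\Sph}d\,d\omega$. This gives \eqref{eq:harnack}.
\end{proof}

\subsection{Rigidity for nearly biaxial eigenstrains}

We can now prove the main result.

\begin{thm}\label{th:main}
There is an absolute constant $\epsilon_0\in(0,1]$ with the following property. If $c<-2+\epsilon_0$, then every bounded Borel set of positive measure that satisfies \eqref{eq:E1} and \eqref{eq:E2} is an ellipsoid up to a null set.

Consequently, let $\Omega$ be a nonempty bounded connected open set which is uniformly strained by the eigenstrain \eqref{eq:eig}, and put $K=2/\epsilon_0$. Suppose that
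\begin{equation}\label{eq:range}
|\beta|\leq\frac{\epsilon_0}4|\alpha|,\qquad\mbox{or}\qquad\beta\neq0\ \mbox{ and }\ \frac\alpha\beta<1-K(1+\nu).
\end{equation}
Then $\Omega$ is an ellipsoid up to a null set. If $\Omega$ is the interior of its closure, for instance a Lipschitz domain, then it is an ellipsoid.
\end{thm}

\begin{proof}
By \eqref{eq:c}, each of the conditions \eqref{eq:range} implies $c<-2+\epsilon_0$. So the second assertion follows from the first one and Lemma \ref{le:red}. For $c\leq-2$, the identity \eqref{eq:trace} forces $d=0$ a.e., and $\Omega$ is an ellipsoid by Lemma \ref{le:chord}. This is the known case.

Suppose that no $\epsilon_0$ has the stated property. Then there are numbers $c_n\in(-2,0]$ with $c_n\to-2$, and sets $\Omega_n$ which satisfy \eqref{eq:E1} and \eqref{eq:E2} with $c=c_n$ and have $\int_{\Sph}d\,d\theta>0$. We omit the index $n$ from $g$, $M$, $B$, $q$ and $d$. Let $P_n$ be the probability measure on $\Sph$ with density $d/\int_{\Sph}d\,d\theta$, and let
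\[
\Sigma_r=\{\theta\in\Sph:\ |\theta-\be_3|<r\ \mbox{ or }\ |\theta+\be_3|<r\}.
\]
By \eqref{eq:trace},
\begin{equation}\label{eq:conc}
P_n(\Sigma_r)\to1\qquad\mbox{for every }r>0 .
\end{equation}
The kernels $g$ converge, smoothly away from the origin, to $g_0(z)=3|z|^{-1}-z_3^2|z|^{-3}$. Differentiation gives
\begin{equation}\label{eq:pole}
\nabla g_0(\pm\be_3)=\mp2\be_3,\qquad\nabla^2g_0(\pm\be_3)=4\,\be_3\otimes\be_3 .
\end{equation}
Let $b_1\geq b_2\geq b_3>0$ be the eigenvalues of $B$, with orthonormal eigenvectors $\bff_1,\bff_2,\bff_3$. Thus $\bff_1$ is the shortest axis of the ellipsoid $\{q<1\}$ and $\bff_3$ is the longest. Below, $C$ is independent of $n$ and $r$.

\emph{Step 1. The longest axis becomes orthogonal to $\be_3$.} By \eqref{eq:casimir}, \eqref{eq:conc} and \eqref{eq:pole},
\[
0\geq\int_{\Sph}\tr(M\nabla^2g)\,dP_n=4M_{33}+o(\|M\|).
\]
Since $M_{33}\geq\|M\|(\bff_3\cdot\be_3)^2$, we conclude that $\bff_3\cdot\be_3\to0$.

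\emph{Step 2. The shortest axis becomes orthogonal to $\be_3$.} On $\Sigma_r$ we have $q\geq B_{33}-2rb_1$. Integrating \eqref{eq:harnack} over $\Sigma_r$, we obtain
\[
(B_{33}-2rb_1)P_n(\Sigma_r)\leq Cb_1r^2 .
\]
We let $n\to\infty$ and then $r\to0$, and find that $B_{33}/b_1\to0$. Since $B_{33}\geq b_1(\bff_1\cdot\be_3)^2$, it follows that $\bff_1\cdot\be_3\to0$. Together with Step 1, this shows that $\bff_2\to\be_3$, after a choice of sign.

\emph{Step 3. The middle axis cannot tend to $\be_3$.} We use the coordinates $y_i=z\cdot\bff_i$ and write $g_i=\p g/\p y_i$. The fields
\[
X_0=\sqrt{b_1}\,y_1\frac{\p}{\p y_2}-\frac{b_2}{\sqrt{b_1}}\,y_2\frac{\p}{\p y_1},\qquad
X_j=y_j\frac{\p}{\p y_3}-\frac{b_3}{b_j}\,y_3\frac{\p}{\p y_j},\quad j=1,2,
\]
are admissible. By \eqref{eq:gradg} and Step 1, $g_3(\bff_3)\to-3$, and the numbers $\kappa_j=g_j(\bff_3)/g_3(\bff_3)$, $j=1,2$, tend to zero. Define
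\[
W=X_0^2g+b_2\big(\kappa_1X_1g+\kappa_2X_2g\big).
\]
Proposition \ref{pr:var} gives
\begin{equation}\label{eq:Wneg}
\int_{\Sph}\frac Wq\,dP_n\leq0 .
\end{equation}
Let $v=\sqrt{b_1}\,y_1\bff_2-b_1^{-1/2}b_2y_2\bff_1$, and note that $|v|^2\leq q$. Then
\begin{equation}\label{eq:W}
W=v\cdot(\nabla^2g)v-b_2\sum_{j=1}^2y_j(g_j-\kappa_jg_3)-b_3y_3\sum_{j=1}^2\frac{b_2}{b_j}\kappa_jg_j .
\end{equation}
The functions $g_j-\kappa_jg_3$ are odd and uniformly smooth on $\Sph$, and they vanish at $\pm\bff_3$ by the choice of $\kappa_j$. Hence they are bounded by $C(y_1^2+y_2^2)^{1/2}$ there. On $\Sph$ we also have $b_2(y_1^2+y_2^2)\leq q$ and $b_3\leq q$. It follows from \eqref{eq:W} that
\begin{equation}\label{eq:Wbd}
|W|\leq Cq\qquad\mbox{on }\Sph .
\end{equation}

Next put $\delta=r+|\bff_2-\be_3|+|c_n+2|+|\kappa_1|+|\kappa_2|$. By \eqref{eq:pole}, at the points $\theta\in\Sigma_r$ we have
\[
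\nabla^2g=4\,\bff_2\otimes\bff_2+\mathcal{O}(\delta),\qquad\nabla g=-2\theta+\mathcal{O}(\delta),\qquad y_2^2=1+\mathcal{O}(\delta).
\]
For small $\delta$, the last relation gives $b_2/2\leq q\leq b_1y_1^2+b_2$ on $\Sigma_r$. So \eqref{eq:W} yields
\[
W=4b_1y_1^2+2b_2+\mathcal{O}(\delta)\,q\geq(2-C\delta)\,q\qquad\mbox{on }\Sigma_r .
\]
We fix $r$ so small that $W\geq q$ on $\Sigma_r$ for all large $n$. By \eqref{eq:Wbd} and \eqref{eq:conc},
\[
\int_{\Sph}\frac Wq\,dP_n\geq P_n(\Sigma_r)-C\big(1-P_n(\Sigma_r)\big)\to1 ,
\]
which contradicts \eqref{eq:Wneg}.
\end{proof}

\begin{rem}
By Theorem \ref{th:main} and Song's theorem, the strong Eshelby conjecture can fail for the eigenstrain \eqref{eq:eig} only if $\beta\neq0$ and
\[
\frac23(1+\nu)<1-\frac\alpha\beta\leq K(1+\nu).
\]
We do not settle this range. For the volume-preserving eigenstrain $\beta=-2\alpha$, our theorem applies only when $\nu$ is close to $-1$.
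\end{rem}

\subsection{Failure of the moment inequality for rotating sets}

Suppose that a class of sets obeys the bound
\begin{equation}\label{eq:moment}
\int_{\Sph}\theta_3^2\,d\,d\theta\leq\kappa\int_{\Sph}d\,d\theta .
\end{equation}
Then \eqref{eq:trace} proves the conjecture in this class for all $c<1-3\kappa$. The argument of \cite{Mor} amounts to deriving \eqref{eq:moment} with $\kappa=1/3$ from \eqref{eq:E1} alone, for measurable sets in which the affine function in \eqref{eq:E1} depends only on $x_3$. It is natural to try to remove the last restriction. We show that this is impossible, using an obstacle problem in the manner of Liu \cite{Liu}.

\begin{thm}\label{th:example}
For every $\kappa<2/3$ there is a compact set of positive measure which satisfies \eqref{eq:E1} and violates \eqref{eq:moment}.
\end{thm}

\begin{proof}
\emph{Step 1. Two distant copies of an ellipsoid.} Let $S$ be a positive definite matrix, $a(x)=x\cdot Sx$ and $E=\{a\leq1\}$. By the classical formula for the Newtonian potential $\phi_E$ of an ellipsoid (cf.\ \cite{Kel}), there is a positive definite quadratic form $p$, with $\Delta p=4\pi$, such that $\phi_E=\phi_E(0)-p$ in $E$ and $\phi_E>\phi_E(0)-p$ outside $E$. Polar coordinates centered at $x\in E$ give
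\[
\nabla p(x)=-\nabla\phi_E(x)=\int_{\Sph}\theta\,\frac{\theta\cdot Sx}{a(\theta)}\,d\theta .
\]
Let $\zeta\neq0$ be a vector such that $\ell(\theta)=\theta\cdot S\zeta$ satisfies
\begin{equation}\label{eq:constraint}
\int_{\Sph}\frac{\theta_3\,\ell(\theta)}{a(\theta)}\,d\theta=0 .
\end{equation}
This says that $\p_3p(\zeta)=0$, so that $\p_3p(x\pm R\zeta)=\p_3p(x)$ for all $R$. For large $R$, consider the obstacle
\[
\psi_R(x)=\phi_E(0)-\min\{p(x-R\zeta),\ p(x+R\zeta)\}.
\]
It is smooth near the compact set $\{\psi_R\geq0\}$. Let $\Phi_R$ be its least nonnegative superharmonic majorant. By the regularity theory of the obstacle problem (cf.\ \cite[Chapter 1]{Fr}), $\Phi_R\in C^{1,1}_{loc}$, and $\Phi_R$ is harmonic outside the compact set $\Omega_R=\{\Phi_R=\psi_R\}$. Note that $\Omega_R=-\Omega_R$. The minimum principle and the minimality of $\Phi_R$ give
\[
\max_\pm\phi_E(x\pm R\zeta)\leq\Phi_R(x)\leq\phi_E(x-R\zeta)+\phi_E(x+R\zeta).
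\]
The lower bound shows that $\Omega_R\subset(E+R\zeta)\cup(E-R\zeta)$, and the upper bound shows that $\Phi_R$ vanishes at infinity. As $-\Delta\Phi_R=4\pi$ a.e.\ in $\Omega_R$, the function $\Phi_R$ is the potential $\phi$ of $\Omega_R$. On $\Omega_R$ we have $\p_3\Phi_R=\p_3\psi_R=-\p_3p$, so \eqref{eq:E1} holds.

Write $\Omega_R\cap(E+R\zeta)=E_R+R\zeta$. The other half of $\Omega_R$ contributes $\mathcal{O}(1/R)$ to $\Phi_R(R\zeta)$, and $\Phi_R(R\zeta)\geq\phi_E(0)$. Hence $\int_{E\setminus E_R}|y|^{-1}dy=\mathcal{O}(1/R)$, and $|E\setminus E_R|\to0$.

\emph{Step 2. The limit of the chord defect.} Let $M_E$, $B_E$, $q_E$ belong to $E$, and let $M_R$, $q_R$, $d_R$ belong to $\Omega_R$. The matrix $B_E$ is a multiple of $S$. If $x_R$ is the centroid of $E_R+R\zeta$, then $x_R/R\to\zeta$ and
\[
M_R=2M_E+o(1)+2|E_R|\,x_R\otimes x_R .
\]
The formula for the inverse of a rank-one perturbation shows that $q_R\to q_\infty$, where
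\[
q_\infty=\frac{q_E}2\Big(1-\frac{\ell^2}{a(\zeta)\,a}\Big).
\]
Let $f$ be even and continuous on $\Sph$. By Lemma \ref{le:chord},
\[
\int_{\Sph}f\,(2-d_R)\,d\theta=\int_{\Omega_R}\int_{\Omega_R}f\Big(\frac{x-y}{|x-y|}\Big)\frac{q_R(x-y)}{|x-y|^3}\,dx\,dy .
\]
Pairs of points in different halves contribute $\mathcal{O}(1/R)$. By Lemma \ref{le:chord} applied to $E$, the contribution of each half tends to $2\int_{\Sph}fq_\infty/q_E\,d\theta$. Therefore
\begin{equation}\label{eq:limit}
\int_{\Sph}f\,d_R\,d\theta\to\frac2{a(\zeta)}\int_{\Sph}f\,\frac{\ell^2}{a}\,d\theta\qquad\mbox{as }R\to\infty .
\end{equation}

\emph{Step 3. The choice of the ellipsoid.} By \eqref{eq:limit}, it remains to find $a$ and a nonzero linear form $\ell$ which satisfy \eqref{eq:constraint}, and for which the mean of $\theta_3^2$ with the weight $\ell^2/a$ exceeds $\kappa$. Let $0<\varphi<\pi/2$, and choose orthonormal coordinates $y_1,y_2,y_3$ such that $\theta_3=y_2\cos\varphi+y_3\sin\varphi$. For $\delta,\tau>0$ put
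\[
a=y_1^2+\delta y_2^2+\tau y_3^2,\qquad J_i=\int_{\Sph}\frac{y_i^2}{a}\,d\theta,\qquad
\ell=y_2-\sigma y_3,\qquad\sigma=\frac{J_2}{J_3}\cot\varphi .
\]
Then \eqref{eq:constraint} holds. As $\tau\to0$, the integral $J_2$ stays bounded and $J_3\to\infty$, so $\sigma^2J_3\to0$. By the Cauchy--Schwarz inequality,
\[
\frac{\ell^2}{a}\to\frac{y_2^2}{y_1^2+\delta y_2^2}\qquad\mbox{in }L^1(\Sph).
\]
The limit depends only on the longitude about the $y_3$-axis. As $\delta\to0$, after normalization, it concentrates on the two meridians where $y_1=0$. The mean of $y_2^2$ with this weight therefore tends to the mean of $1-y_3^2$ over $\Sph$, which is $2/3$. We choose $\varphi$ and $\delta$ small, then $\tau$ small, and finally $R$ large.
\end{proof}

\begin{rem}
The sets in Theorem \ref{th:example} are disconnected, and we do not claim that they satisfy \eqref{eq:E2}. They are not counterexamples to the conjecture. They show that, in the class of measurable sets, a bound \eqref{eq:moment} derived from \eqref{eq:E1} alone cannot prove the conjecture for any $c>-1$. In the proof of Theorem \ref{th:main}, the condition \eqref{eq:E2} is used a second time through Proposition \ref{pr:var}.
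\end{rem}

\end{document}
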